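\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\rbrac}[1]{\left(#1\right)}
\newcommand{\sbrac}[1]{\left[#1\right]}
\newcommand{\abrac}[1]{\left|#1\right|}

\begin{document}
\title{A short proof for the chromatic number of\\ random regular hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short direct proof of the theorem of Bennett and Frieze on the chromatic and independence numbers of random $r$-uniform $d$-regular hypergraphs of large fixed degree. The proof is a second moment argument in which an inequality in one variable replaces the usual optimization over matrices.
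\end{abstract}

\section{Introduction}

Bollob\'as \cite{B88} found the asymptotic chromatic number of dense random graphs, and {\L}uczak \cite{L1} did the same for sparse ones. Frieze and {\L}uczak \cite{FL} carried the sparse result over to random regular graphs. Sharper estimates later came from the second moment method. Achlioptas and Naor \cite{AN} applied it to $G_{n,c/n}$, and Achlioptas and Moore \cite{AM} to random regular graphs, where it was refined in \cite{KPW,CEH}.

A set of vertices in a hypergraph is \emph{independent} if it contains no edge, and a coloring is \emph{proper} if its color classes are independent. We write $\alpha$ for the independence number and $\chi$ for the chromatic number. Krivelevich and Sudakov \cite{KS} found the asymptotics of both for binomial random hypergraphs. At constant average degree, Dyer, Frieze and Greenhill \cite{DFG} confined $\chi$ to two values by the second moment method, and Ayre, Coja-Oghlan and Greenhill \cite{ACG} sharpened their result.

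Let $\cH_r(n,d)$ be a uniformly random $d$-regular $r$-uniform hypergraph on $[n]$, where $n\to\infty$ subject to $r\mid dn$. Put
\[
\kappa:=\rbrac{\frac{(r-1)d}{r\log d}}^{\frac1{r-1}}.
\]
The purpose of this note is to give a simpler proof of the following theorem of Bennett and Frieze \cite{BF}.

\begin{theorem}\label{thm:main}
Let $r\ge2$ and $\e>0$. If $d$ is fixed and at least some $d_0(r,\e)$, then w.h.p.
\[
\abrac{\frac{\chi(\cH_r(n,d))}{\kappa}-1}\le\e
\qquad\text{and}\qquad
\abrac{\frac{\alpha(\cH_r(n,d))}{n/\kappa}-1}\le\e .
\]
\end{theorem}

The proof in \cite{BF} starts from a coloring supplied by \cite{KS}. It turns the underlying hypergraph into a regular one step by step, while tracking how the edges meet each color class. It also takes a bound on $\alpha$ from Bal and Bennett \cite{BB} and the case $r=2$ from \cite{FL}. We use none of these results and no such process. The only facts we quote are a standard estimate for multinomial coefficients, the Azuma--Hoeffding inequality, and the probability that the configuration model is simple. The argument gives explicit bounds, from which Theorem \ref{thm:main} follows.

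\begin{theorem}\label{thm:explicit}
Fix integers $r\ge2$, $k\ge3$ and $d\ge1$.
\begin{enumerate}[(a)]
\item If $d>rk^{r-1}(\log k+1)$, then w.h.p.\ $\alpha(\cH_r(n,d))<n/k$.
\item If $d\le r(k^{r-1}-2)(\log k-1)$, then w.h.p.\ $\chi(\cH_r(n,d))\le k+2r$.
\end{enumerate}
\end{theorem}

The closest earlier argument is that of Achlioptas and Moore \cite{AM} for graphs, and we follow its outline. We bound the second moment of the number of balanced colorings by comparison with independent edges, which leads to the function studied in \cite{AN,DFG}. We then finish with the concentration and recoloring argument of Shamir and Spencer \cite{SS} and {\L}uczak \cite{L2}.

Two observations remove the laborious parts of this method. First, the concentration step tolerates a loss of any power of $n$, so we need neither Laplace's method nor a sharp threshold theorem. Second, the optimization over doubly stochastic matrices in \cite{AN,DFG} can be replaced by an inequality applied to each entry separately (Lemma \ref{lem:entropy}). That inequality is known in information theory. It is a case of a bound of Sason and Verd\'u \cite[Theorem 9]{SV}, which extends one of Haussler and Opper \cite{HO}. We include its short proof.

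\section{Preliminaries}

Logarithms are natural and $0\log0=0$. Constants implicit in $O(\cdot)$ may depend on $r$, $d$ and $k$.

\subsection{The model}

We use the configuration model in the form given in \cite{DFRS}. Set $N:=dn$ and $m:=N/r$. Let $w$ be a uniformly random word of length $N$ in which each vertex of $[n]$ occurs exactly $d$ times. Cut $w$ into $m$ consecutive blocks of length $r$, and regard these as the edges of a multi-hypergraph. Call $w$ \emph{simple} if no block repeats a vertex and no two blocks have the same vertex set.

Each $d$-regular $r$-uniform hypergraph arises from $m!\,(r!)^m$ words, so conditioning on simplicity gives $\cH_r(n,d)$. The probability that $w$ is simple tends to $e^{-(d^2-1)/4}$ if $r=2$ \cite{B80}, and to $e^{-(r-1)(d-1)/2}$ if $r\ge3$ \cite{CFMR,DFRS}. These limits are positive, so an event that holds w.h.p.\ for $w$ also holds w.h.p.\ for $\cH_r(n,d)$.

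\subsection{Tools}

The \emph{type} of a word in $A^\ell$, or of a map $[\ell]\to A$, is the probability distribution $\rho$ on $A$ that records the frequency of each letter. Its entropy is $h(\rho):=-\sum_a\rho_a\log\rho_a$. There are at most $(\ell+1)^{|A|}$ types, and each of them satisfies
\begin{equation}\label{eq:types}
(\ell+1)^{-|A|}\,e^{\ell h(\rho)}\le\#\{\text{words in $A^\ell$ of type $\rho$}\}\le e^{\ell h(\rho)};
\end{equation}
see \cite[Section 11.1]{CT}. For $f:[n]\to A$, let $f(w)\in A^N$ be the result of applying $f$ to every letter of $w$.

\begin{lemma}\label{lem:compare}
Let $f:[n]\to A$ have type $\rho$. Then $f(w)$ is uniform among the words of type $\rho$ in $A^N$. Moreover, let $B\subseteq A^r$, and let $p$ be the probability that a block of $r$ independent samples from $\rho$ lies in $B$. Then
\[
\Pr(\text{every block of $f(w)$ lies in $B$})\le(N+1)^{|A|}\,p^m .
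\]
\end{lemma}

\begin{proof}
The word $f(w)$ always has type $\rho$, and its distribution is invariant under permutations of the positions. This proves the first assertion.

Let $y$ be a word of $N$ independent samples from $\rho$. All its blocks lie in $B$ with probability $p^m$. It equals any given word of type $\rho$ with probability $e^{-Nh(\rho)}$. Thus $f(w)$ is distributed as $y$ conditioned on having type $\rho$, an event of probability at least $(N+1)^{-|A|}$ by \eqref{eq:types}.
\end{proof}

The next lemma is standard; compare \cite[Theorem 2.19]{W}.

\begin{lemma}\label{lem:azuma}
If $X=X(w)$ changes by at most $2$ whenever two letters of $w$ are swapped, then $\Pr(|X-\E X|\ge t)\le2\exp(-t^2/(8N))$ for all $t>0$.
\end{lemma}

\begin{proof}
Distinguish the $d$ copies of each vertex, and reveal $w$ one position at a time. Given the first $i-1$ entries, swapping two unused copies $a$ and $b$ is a bijection between the completions with $a$ in position $i$ and those with $b$ there. So the Doob martingale of $X$ has increments of size at most $2$, and the Azuma--Hoeffding inequality applies.
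\end{proof}

\begin{lemma}\label{lem:entropy}
Let $r\ge2$ and $k\ge3$. Let $\rho$ be a probability distribution on $[k]^2$ with $\rho_{ij}\le1/k$ for all $i,j$, and put $\Delta:=k^{2r-2}\sum_{i,j}\rho_{ij}^r-1$. Then $\Delta\ge0$ and
\[
h(\rho)\le2\log k-\frac{\log k-1}{k^{r-1}}\,\Delta .
\]
\end{lemma}

\begin{proof}
Let $\phi(t):=t\log t-(t-1)$ and $\psi(t):=t^r-1-r(t-1)$. Both functions vanish at $t=1$, as do their first derivatives. For $g\in\{\phi,\psi\}$ and $t>0$, Taylor's formula therefore gives
\[
g(t)=(t-1)^2\int_0^1(1-u)\,g''(1-u+ut)\,du .
\]
For $x>0$, the function $\phi''(x)=1/x$ is positive and decreasing, while $\psi''(x)=r(r-1)x^{r-2}$ is positive and nondecreasing. Hence $\psi\ge0$, and $\phi/\psi$ is decreasing on $(0,\infty)\setminus\{1\}$. Since $\phi(k)\ge k(\log k-1)$ and $\psi(k)\le k^r$, we obtain
\[
\phi(t)\ge\frac{\log k-1}{k^{r-1}}\,\psi(t)\ge0\qquad\text{for }0\le t\le k,
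\]
where $t=0$ and $t=1$ follow by continuity. Now average over the $k^2$ numbers $t=k^2\rho_{ij}$, which lie in $[0,k]$ and have mean $1$. The average of $\phi$ is $2\log k-h(\rho)$, and the average of $\psi$ is $\Delta$.
\end{proof}

\section{Proof}

Parts (a) and (b) of Theorem \ref{thm:explicit} are proved in Subsections \ref{sec:alpha} and \ref{sec:chi}. We first check that they imply Theorem \ref{thm:main}.

Assume $\e<1$ and let $k_\pm:=\lfloor(1\pm\e/2)\kappa\rfloor$. As $d\to\infty$ we have $\log k_\pm\sim(\log d)/(r-1)$, and so
\[
rk_\pm^{r-1}\log k_\pm\sim(1\pm\e/2)^{r-1}d .
\]
For large $d$, then, part (a) applies with $k=k_-$ and part (b) with $k=k_+$. As $\chi\ge n/\alpha$ always holds and $1/(1+\e)<1-\e/2$, for large $d$ we have w.h.p.
\[
\frac{\kappa}{1+\e}\le k_-<\frac n\alpha\le\chi\le k_++2r\le(1+\e)\kappa .
\]
Thus $\chi/\kappa$ and $\alpha\kappa/n$ both lie between $1/(1+\e)$ and $1+\e$, which gives Theorem \ref{thm:main}.

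\subsection{Upper bound on the independence number}\label{sec:alpha}

Let $s:=\lceil n/k\rceil$ and $a:=s/n$. Apply Lemma \ref{lem:compare} to the indicator function of a set of $s$ vertices, with $B$ consisting of all blocks other than $(1,\dots,1)$. It shows that the set is independent with probability at most $(N+1)^2(1-a^r)^m$. So the expected number of independent sets of size $s$ is at most
\[
\binom ns(N+1)^2(1-a^r)^m\le(N+1)^2\exp\rbrac{s\sbrac{\log\frac ea-\frac dr\,a^{r-1}}}.
\]
The expression in square brackets tends to $\log k+1-d/(rk^{r-1})$, which is negative under the hypothesis of (a). Hence w.h.p.\ $\alpha\le s-1<n/k$. \qed

\subsection{Upper bound on the chromatic number}\label{sec:chi}

Assume the hypothesis of (b). Since $k^{r-1}(k^{r-1}-2)\le(k^{r-1}-1)^2$, it implies
\begin{equation}\label{eq:d}
\frac{d}{r(k^{r-1}-1)^2}\le\frac{\log k-1}{k^{r-1}} .
\end{equation}
Set $q:=k^{1-r}$ and $L:=r(k^r-k)$.

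\subsubsection{A proper coloring with polynomial probability}

\begin{claim}\label{clm:moment}
If $L\mid n$, then $w$ has a proper $k$-coloring with probability at least $n^{-O(1)}$.
\end{claim}

\begin{proof}
Note that $k$ divides $n$ and $k^r-k$ divides $m$. Call a word or a coloring with values in $[k]$ \emph{balanced} if its type is uniform. Let $Z$ count the balanced colorings $\sigma:[n]\to[k]$ that are proper, meaning that no block of $\sigma(w)$ is constant.

By \eqref{eq:types} there are at least $n^{-O(1)}k^n$ balanced colorings $\sigma$. For each of them, Lemma \ref{lem:compare} says that $\sigma(w)$ is uniform among the balanced words, of which there are at most $k^{rm}$. Consider the words that have no constant block and use each of the $k^r-k$ nonconstant blocks equally often. They are balanced, by symmetry among the colors. By \eqref{eq:types}, with the nonconstant blocks as the alphabet, there are at least $n^{-O(1)}(k^r-k)^m$ of them. Therefore
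\begin{equation}\label{eq:first}
\E Z\ge n^{-O(1)}k^n\rbrac{\frac{k^r-k}{k^r}}^m=n^{-O(1)}k^n(1-q)^m .
\end{equation}

Next let $\sigma,\tau$ be balanced colorings, and let $\rho$ be the type of the map $(\sigma,\tau):[n]\to[k]^2$. Both marginals of $\rho$ are uniform, so $\rho_{ij}\le1/k$. Define $\Delta$ as in Lemma \ref{lem:entropy}. By inclusion--exclusion, a block of $r$ independent samples from $\rho$ is constant in neither coordinate with probability
\[
p=1-2q+\sum_{i,j}\rho_{ij}^r=(1-q)^2+q^2\Delta=(1-q)^2\rbrac{1+\frac{\Delta}{(k^{r-1}-1)^2}}.
\]
By Lemma \ref{lem:compare}, $\sigma$ and $\tau$ are both proper with probability at most $n^{O(1)}p^m$. By \eqref{eq:types}, at most $e^{nh(\rho)}$ pairs have type $\rho$. Now \eqref{eq:d} and Lemma \ref{lem:entropy} give
\[
e^{nh(\rho)}p^m\le(1-q)^{2m}\exp\rbrac{n\sbrac{h(\rho)+\frac{d\,\Delta}{r(k^{r-1}-1)^2}}}\le(1-q)^{2m}k^{2n}.
\]
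Summing over the $n^{O(1)}$ types yields $\E Z^2\le n^{O(1)}k^{2n}(1-q)^{2m}$. Together with \eqref{eq:first} and the Cauchy--Schwarz inequality, this shows that $\Pr(Z>0)\ge(\E Z)^2/\E Z^2\ge n^{-O(1)}$.
\end{proof}

\subsubsection{An almost proper coloring with high probability}

We now drop the assumption $L\mid n$. Let $X$ be the least number of monochromatic edges of $w$ in any coloring $[n]\to[k]$.

\begin{claim}\label{clm:almost}
W.h.p.\ $X\le n^{3/4}$.
\end{claim}

\begin{proof}
Let $n_0$ be the largest multiple of $L$ not exceeding $n$. With probability $\binom{dn}{d(n-n_0)}^{-1}\ge n^{-O(1)}$, the first $dn_0$ letters of $w$ all lie in $[n_0]$. Given this, they form the random word for $n_0$ vertices, and at most $dL$ further edges follow. Claim \ref{clm:moment} therefore gives
\[
\Pr(X\le dL)\ge n^{-O(1)}.
\]
On the other hand, swapping two letters alters at most two edges, so by Lemma \ref{lem:azuma}
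\[
\Pr\rbrac{|X-\E X|\ge n^{2/3}}\le2\exp\rbrac{-\frac{n^{1/3}}{8d}}.
\]
For large $n$ the second probability is smaller than the first, which forces $\E X\le dL+n^{2/3}$. Hence w.h.p.\ $X\le dL+2n^{2/3}\le n^{3/4}$.
\end{proof}

\subsubsection{Repairing the coloring}

\begin{claim}\label{clm:sparse}
W.h.p.\ every nonempty set $S$ of at most $n^{3/4}$ vertices contains fewer than $2|S|$ edges of $w$.
\end{claim}

\begin{proof}
Let $|S|=s$. Given that $i$ specified letters of $w$ lie in $S$, another one does so with probability $(ds-i)/(dn-i)\le s/n$. So $2s$ specified edges all lie in $S$ with probability at most $(s/n)^{2rs}\le(s/n)^{4s}$. The claim thus fails with probability at most
\[
\sum_{1\le s\le n^{3/4}}\binom ns\binom m{2s}\rbrac{\frac sn}^{4s}
\le\sum_{1\le s\le n^{3/4}}\sbrac{\frac{en}s\rbrac{\frac{em}{2s}}^2\rbrac{\frac sn}^4}^s
\le\sum_{s\ge1}\sbrac{O(n^{-1/4})}^s=o(1).\qedhere
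\]
\end{proof}

Claims \ref{clm:almost} and \ref{clm:sparse} also hold w.h.p.\ for $\cH_r(n,d)$. Take a $k$-coloring of this hypergraph with at most $n^{3/4}$ monochromatic edges, and form a set $U$ by choosing one vertex from each of them. By Claim \ref{clm:sparse}, every nonempty $S\subseteq U$ has a vertex lying in fewer than $2r$ of the edges contained in $S$. Remove such vertices from $U$ one at a time, and recolor them greedily in the reverse order with $2r$ new colors. Each edge forbids at most one color, so this colors the hypergraph induced on $U$ properly.

An edge disjoint from $U$ was not monochromatic and has not changed. An edge meeting both $U$ and its complement has an old color and a new one. The resulting coloring is therefore proper, and $\chi(\cH_r(n,d))\le k+2r$. This proves Theorem \ref{thm:explicit}, and with it Theorem \ref{thm:main}. \qed

\section{Summary}

Moment estimates accurate to a power of $n$, together with one elementary inequality, determine the chromatic and independence numbers of $\cH_r(n,d)$ asymptotically for every $r\ge2$. The two conditions in Theorem \ref{thm:explicit} differ by a factor of about $1+2/\log k$, so the argument does not confine $\chi$ to a bounded number of values, as \cite{AM} does for graphs. To do so one would need a first moment bound for colorings in place of part (a), and a sharper form of Lemma \ref{lem:entropy} that uses the row sums of $\rho$, as in \cite{AN,DFG}.

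\end{document}
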